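# Optimal Error Bounds for A/B Testing of Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an auction house tests a novel auction B on an $\epsilon$ fraction of its traffic, bidders respond to the mixture of B and the incumbent auction A. Chawla, Hartline and Nekipelov showed that, for position auctions, the revenue of B can still be estimated from these bids. This paper determines the best possible error, up to absolute constants, for all-pay and first-price position auctions. With $n$ bidders, $N$ observed bids and $L=\log(e/\epsilon)$, the worst-case error in per-agent revenue is

$$\Theta\Big(\min\Big\{1,\ \sqrt{n/N}\,\min\big\{n,\ L/\log(1+L)\big\}\Big\}\Big).$$

This improves the known bounds of $O(n\log(n/\epsilon)/\sqrt N)$ for A/B tests and $O(n^2\log N/\sqrt N)$ for arbitrary pairs of auctions. We also find the optimal error for each multi-unit auction B. The upper bounds come from a new weighted order statistic that has no tuning parameter, and the lower bounds hold for all estimators.

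## 1. Introduction

An auction house that runs a mechanism A and is considering a mechanism B will often route a small share $\epsilon$ of its traffic to B. Bids are placed before the routing decision, so they are in equilibrium for the mixture $\mathrm C=(1-\epsilon)\mathrm A+\epsilon\mathrm B$. The payments collected when B is run do not measure what B would earn on its own. That revenue has to be inferred.

Chawla, Hartline and Nekipelov [2014, 2016] gave a method for doing so in position auctions, the standard model of sponsored search [Varian 2007; Edelman et al. 2007]. Their estimator is a weighted sum of the $N$ sorted bids. For an auction B with allocation rule $y$, the main theorem of the 2016 paper gives error $O(\sqrt{n\log n}\,\log(n/\epsilon)\sup_q y'(q)/\sqrt N)$. The factor $\sqrt{n\log n}$ is absent when B is a multi-unit auction. The slope $\sup_q y'(q)$ can be as large as $n-1$.

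The successor paper [Chawla et al. 2017] discards extreme bids. It obtains $O(n\log(n/\epsilon)/\sqrt N)$ for every B, and $O(n^2\log N/\sqrt N)$ even when B is never run. These are the best bounds we know of.

The present paper finds the correct dependence on $n$, $\epsilon$ and $N$ together. For $1\le\kappa\le n$ and $L\ge1$, define

$$\Delta(\kappa,L)=\min\Big\{n,\ \frac{L}{\log(1+\sqrt{L/\kappa})}\Big\},\qquad \Delta(\kappa,\infty)=n.$$

Put $L_\epsilon=\log(e/\epsilon)$ and $\Lambda_\epsilon=\Delta(1,L_\epsilon)$. Up to a factor of two, $\Lambda_\epsilon$ equals $\min\{n,\,L_\epsilon/\log(1+L_\epsilon)\}$.

Let $\mathcal E(\mathrm A,\mathrm B)$ be the minimax error for the per-agent revenue of B given $N$ bids from C. This is the infimum over estimators of the worst mean absolute error over value distributions. We exclude the degenerate case in which the allocation of C ignores the bids.

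**Theorem 1.1.** *Let $n\ge2$, $N\ge1$ and $0\le\epsilon\le1/2$. In both the all-pay and the first-price format, with absolute implied constants,*

$$\sup_{\mathrm A,\mathrm B}\mathcal E(\mathrm A,\mathrm B)=\Theta\Big(\min\Big\{1,\ \Lambda_\epsilon\sqrt{\frac nN}\Big\}\Big).$$

*If B is the $k$-unit auction, $1\le k<n$, and $\kappa=\min\{k,n-k\}$, then*

$$\sup_{\mathrm A}\mathcal E(\mathrm A,\mathrm B)=\Theta\Big(\frac kn\min\Big\{1,\ \Delta(\kappa,L_\epsilon)\sqrt{\frac n{\kappa N}}\Big\}\Big).$$

The table compares the coefficients of $1/\sqrt N$, up to constants.

| Setting | Earlier upper bound | Optimal value |
|---|---|---|
| Arbitrary pair ($\epsilon=0$) | $n^2\log N$ | $n^{3/2}$ |
| A/B test, arbitrary B | $n\log(n/\epsilon)$ | $\sqrt n\,\Lambda_\epsilon$ |
| A/B test, $\lfloor n/2\rfloor$ units | $\sqrt n\log(n/\epsilon)$ | $\sqrt{n\min\{n,L_\epsilon\}}$ |
| A/B test, one unit | $n\log(n/\epsilon)$ | $\Lambda_\epsilon/\sqrt n$ |

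**Summary of Results.**

1. We give a new estimator and a finite-sample bound on its error. (Section 3 and Appendix B.)
2. We prove matching lower bounds for every $n$, $k$, $\epsilon\le 1/2$ and $N$. (Section 4.)
3. We improve the guarantees for universal B tests and for choosing the best of several auctions. (Section 5.)
4. We estimate per-agent welfare within $O(n/\sqrt N)$ without any experimentation. (Appendix A.)

**Scope of the Results.** The lower bounds are worst-case over value distributions and incumbents, so particular instances may be easier. The incumbents we construct give every position a positive weight, as the model allows. This has no effect on all-pay bids. For first-price auctions whose last position has weight zero, our upper bounds hold but we do not claim that they are tight. We have not optimized constants or run simulations, and we do not treat generalized second-price payments.

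**Related Work.** Inferring values from bids through first-order conditions goes back to Guerre et al. [2000]. The representation of counterfactual revenue as a linear functional of the bid quantile function is due to Chawla et al. [2014]. Estimators built from gaps between consecutive bids appear in Chawla et al. [2017] and in Andreyanov and Franguridi [2021], who develop asymptotic inference for first-price auctions. Our estimator differs in its weights. Hartline and Taggart [2019] use position-auction inference as a black box for designing non-truthful mechanisms. Cherapanamjeri et al. [2022] estimate asymmetric distributions when only the winner and the price are observed.

Our analysis bounds the estimation error by the distance between two posteriors for the bias of a coin. Ley et al. [2017] bound the effect of a prior on a posterior in a related way, in Wasserstein distance. We use the one-dimensional isoperimetric argument of Bobkov and Houdré [1997], the rate function of Bennett [1962], and a change of measure of Donsker–Varadhan type. Bounding the logarithmic derivative of a mixture through the size of the mixture is familiar from empirical Bayes estimation [Jiang and Zhang 2009]. The lower bounds use Le Cam's two-point method.

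## 2. Preliminaries

There are $n\ge2$ agents with values drawn i.i.d. from a continuous distribution on $[0,1]$. The value at quantile $q$ is $v(q)$. Integrals are over $q\in[0,1]$ unless indicated, logarithms are natural, and $\log_+=\max\{\log,0\}$. The symbol $\lesssim$ hides an absolute constant. We write

$$d=n-1,\qquad \sigma(q)=\sqrt{q(1-q)},\qquad p_{i,N}(q)=\tbinom Ni q^i(1-q)^{N-i},\qquad \beta_j=n\,p_{j,d}.$$

For $0\le j\le d$, the function $\beta_j$ is the density of the $(j+1)$th smallest of $n$ uniform variables, and $\beta_j\le n$. Let $\mathcal K$ be the set of nonzero combinations of the $\beta_j$ with nonnegative coefficients.

**Position auctions.** A position auction has weights $1\ge w_1\ge\dots\ge w_n\ge0$ and serves the $i$th highest bidder with probability $w_i$. Its allocation rule is $x=\sum_j w_{n-j}\,p_{j,d}$. It is a convex combination of the $k$-unit auctions, $0\le k\le n$. Their allocation rules $x_k$ satisfy, for $1\le k<n$,

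$$x_k'=(n-1)\,p_{n-1-k,\,n-2},\qquad (1-q)\,x_k'=\tfrac kn\,\beta_{n-1-k},\qquad q\,x_k'=\tfrac{n-k}n\,\beta_{n-k}.\tag{1}$$

Throughout, $x$ is the nonconstant allocation rule of the auction that is run, and $f=x'$. By (1), $f\in\mathcal K$. Also $\int f\le1$.

**Equilibrium.** In both formats the Bayes-Nash equilibrium is unique, symmetric and efficient [Chawla and Hartline 2013]. By the payment identity of Myerson [1981], the bid $b(q)$ at quantile $q$ satisfies

$$b(q)=\int_0^q fv\quad\text{(all-pay)},\qquad x(q)\,b(q)=\int_0^q fv\quad\text{(first-price)}.\tag{2}$$

**Revenue.** The per-agent revenue of an auction with allocation rule $y$ is $P_y=\int(1-q)\,y'\,v$. We write $P_k$ when $y=x_k$. More generally, we estimate

$$P=\int hv,\qquad h=Mg,\qquad g=\sum_jg_j\beta_j,$$

where $M>0$ and $(g_j)$ is a probability vector. By (1), this covers $P_y$ for every nonconstant $y$. For constant $y$ the revenue is zero.

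**Statistical model.** We observe $b(U_1),\dots,b(U_N)$, where the $U_i$ are independent and uniform on $[0,1]$. The sorted bids are $\hat b_1\le\dots\le\hat b_N$, and $\hat b_0=0$. We use two standard facts about binomial probabilities:

$$\sigma^2p_{i,N}'=(i-Nq)\,p_{i,N},\qquad \max_i p_{i,N}\lesssim(1+N\sigma^2)^{-1/2}.\tag{3}$$

From the definition of $\Delta$ and $\log(1+t)\le t$,

$$\Delta(\kappa,L)\ge\sqrt\kappa,\qquad \Delta(\kappa,aL)\le a\,\Delta(\kappa,L)\quad\text{for }a\ge1.\tag{4}$$

## 3. An estimator and error bounds for all-pay auctions

Section 3.1 defines the estimator and Section 3.2 bounds its error. Section 3.3 specializes the bound to revenues.

### 3.1 The estimator

By (2), $P=\int Z\,db$ with $Z=h/f$. The estimator of Chawla et al. weights the $i$th gap between bids by $Z(i/N)$. This is delicate because $f$ can change by a large factor within the sampling error of a quantile. We instead average the numerator and the denominator separately. For $\psi\in\mathcal K$ and $0\le i\le N$, put

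$$\bar\psi_i=\int\psi\,p_{i,N},\qquad \pi_i^\psi=\psi\,p_{i,N}/\bar\psi_i.$$

**Definition 3.1.** The all-pay estimator is

$$\hat P=\sum_{i=0}^{N-1}W_i\,(\hat b_{i+1}-\hat b_i),\qquad W_i=\bar h_i/\bar f_i.$$

The weights are explicit, because $\int\beta_j\,p_{i,N}=\frac n{N+n}\binom dj\binom Ni\big/\binom{N+d}{i+j}$.

The density $\pi_i^\psi$ is the posterior for the bias of a coin after $i$ heads in $N$ tosses, under a prior proportional to $\psi$. Define

$$T_N=\sum_{i=0}^N\bar g_i\,\|\pi_i^f-\pi_i^g\|_1,\qquad \tilde g=\sum_{i=0}^N\bar g_i\,\pi_i^f.$$

Since $\sum_i\bar g_i=1$, the function $\tilde g$ is a probability density.

**Lemma 3.2.** $\mathbf E|\hat P-P|\le M\min\{2,\ T_N+n/N\}$.

*Proof.* Let $I(q)\sim\mathrm{Bin}(N,q)$ count the sampled quantiles that are at most $q$. The definitions give

$$\int\mathbf E|W_If-h|=M\,T_N,\qquad \mathbf E[W_I]\,f=M\tilde g.\tag{5}$$

By (2), $\hat P=\int W_I\,\mathbf 1\{I<N\}\,fv$. Since $0\le v\le1$,

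$$|\hat P-P|\le\int|W_If-h|+\int h\,\mathbf 1\{I=N\}.$$

The last term has mean $\int hq^N\le Mn/N$. For the bound $2M$, note that $\hat P\ge0$, that $\mathbf E\hat P\le M$ by (5), and that $0\le P\le M$. ∎

### 3.2 A general error bound

The bound has two parameters. The parameter $\kappa$ measures how far the target is from the extreme ranks, and $L$ measures how poorly $f$ covers the target. The choices $\kappa=1$ and $L=\infty$ are always allowed.

**Theorem 3.3.** *Suppose that $\kappa\in[1,n]$ and $L\in[1,\infty]$ satisfy*

$$\sum_j g_j\min\{j+1,\,n-j\}^{-3/4}\le\kappa^{-3/4},\qquad \int g\log_+^3(g/f)\le L^3.$$

*Then for every value distribution and every $N$,*

$$\mathbf E|\hat P-P|\lesssim M\min\Big\{1,\ \Delta(\kappa,L)\sqrt{\frac n{\kappa N}}\Big\}.$$

The proof uses four lemmas, which are proved in Appendix C. The first compares a posterior with the posterior $\pi_i=(N+1)p_{i,N}$ of the uniform prior.

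**Lemma 3.4.** *For $\psi\in\mathcal K$,*

$$\|\pi_i^\psi-\pi_i\|_1\le\frac8{\sqrt N}\int\pi_i^\psi\,\sigma\,\frac{|\psi'|}{\psi}.$$

We therefore need to control logarithmic derivatives. For $\psi=\sum_ja_j\beta_j\in\mathcal K$, let $\mu_\psi(q)$ be the mean of $j$ under the probabilities $a_j\beta_j(q)/\psi(q)$. By (3),

$$\sigma^2\psi'/\psi=\mu_\psi-dq.\tag{6}$$

Define $Y_\psi(q)=d\cdot\mathrm{kl}(\mu_\psi(q)/d,\ q)$, where $\mathrm{kl}(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$. The next lemma says that $Y_\psi$ is rarely large under $\psi$.

**Lemma 3.5.** *For $\psi\in\mathcal K$, $\int\psi\,e^{Y_\psi/2}\le2\int\psi$. Moreover, $\int f\,e^{Y_x/2}\le2$.*

The third lemma transfers this control to another density.

**Lemma 3.6.** *Let $\psi\in\mathcal K$, and let $\varphi>0$ on $(0,1)$ satisfy $\int\varphi\,e^{Y_\psi/2}\le2$. Let $r$ be a probability density with*

$$\text{(a)}\ \int r\log_+^3(r/\varphi)\le L^3,\qquad \text{(b)}\ \int r\,\sigma^{-3/2}\lesssim(n/\kappa)^{3/4}.$$

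*Then $\int r\,\sigma\,|\psi'|/\psi\lesssim\Delta(\kappa,L)\sqrt{n/\kappa}$.*

**Lemma 3.7.** *Under the hypotheses of Theorem 3.3, if $N\ge n$, then $g$ and $\tilde g$ satisfy (b), and $\tilde g$ satisfies (a) with $\varphi=f$.*

*Proof of Theorem 3.3.* If $N<n$, the minimum equals $1$ by (4), and Lemma 3.2 suffices. Let $N\ge n$. Lemma 3.4, the triangle inequality and the identity $\sum_i\bar g_i\pi_i^g=g$ give

$$T_N\le\frac8{\sqrt N}\Big(\int g\,\sigma\frac{|g'|}g+\int\tilde g\,\sigma\frac{|f'|}f\Big).$$

By Lemmas 3.5 and 3.7, Lemma 3.6 applies with $(r,\varphi,\psi)=(g,g,g)$ and with $(r,\varphi,\psi)=(\tilde g,f,f)$. Hence

$$T_N\lesssim\Delta(\kappa,L)\sqrt{n/(\kappa N)}.\tag{7}$$

By (4), the right side is at least $\sqrt{n/N}\ge n/N$. Lemma 3.2 completes the proof. ∎

### 3.3 Error bounds for revenues

**Corollary 3.8.** *Let $1\le k<n$, $\kappa=\min\{k,n-k\}$ and $0\le\epsilon\le1$. If $x'\ge\epsilon x_k'$, then*

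$$\mathbf E|\hat P_k-P_k|\lesssim\frac kn\min\Big\{1,\ \Delta(\kappa,L_\epsilon)\sqrt{\frac n{\kappa N}}\Big\}.$$

*Proof.* By (1), $M=k/n$ and $g=\beta_{n-1-k}$, so this $\kappa$ is allowed. For $\epsilon>0$ we have $g/f\le t/\epsilon$, where $t=(1-q)n/k$. Since $\log_+^3t\le2t$ and $\int g\,(1-q)=\frac{k+1}{n+1}\le\frac{2k}n$, we get $\int g\log_+^3t\le4$. By Minkowski's inequality, $L=2L_\epsilon$ is allowed. Apply Theorem 3.3 and (4). ∎

**Corollary 3.9.** *Let $y$ be the allocation rule of any position auction, and let $0\le\epsilon\le1$. If $x'\ge\epsilon y'$, then*

$$\mathbf E|\hat P_y-P_y|\lesssim\min\big\{1,\ \Lambda_\epsilon\sqrt{n/N}\big\}.$$

*In particular, the error is $O(n^{3/2}/\sqrt N)$ for every pair $x,y$.*

*Proof.* Here $M\le1$ and $g/f\le1/(\epsilon M)$. Take $\kappa=1$ and $L=(1+\log(1/M))L_\epsilon$. Now use (4) and $M(1+\log(1/M))\le1$. ∎

## 4. Lower bounds

We now show that Corollary 3.8 is the best possible, treating both payment formats together.

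**Theorem 4.1.** *Let $1\le k<n$, $\kappa=\min\{k,n-k\}$ and $0\le\epsilon\le1/2$, and let B be the $k$-unit auction. There is a position auction A such that, in both formats and for every $N$,*

$$\mathcal E(\mathrm A,\mathrm B)\gtrsim\frac kn\min\Big\{1,\ \Delta(\kappa,L_\epsilon)\sqrt{\frac n{\kappa N}}\Big\}.$$

The idea is to shift the quantiles of the bid distribution by an amount that the sample cannot detect. If $Z$ is steep where B earns its revenue, this shift changes the revenue substantially. The difficulty is that both bid distributions must come from increasing, bounded value functions.

Write $\Delta=\Delta(\kappa,L_\epsilon)$, $q_0=1-k/n$ and $\delta=\kappa/n$. Let $h=(1-q)x_k'$ and $Z=h/f$. For an interval $J$, let $\|\varphi\|_J$ be $\sup_J|\varphi|$ plus the total variation of $\varphi$ on $J$. This norm is submultiplicative. Set

$$J_{+1}=[q_0,\ q_0+\delta/2],\qquad J_{-1}=[q_0-\delta/2,\ q_0+\delta/2].$$

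The following lemma, proved in Appendix C, supplies the incumbent.

**Lemma 4.2.** *There are a position auction A and a sign $\xi\in\{\pm1\}$ such that $x=(1-\epsilon)x_{\mathrm A}+\epsilon x_k$ has the following properties.*

1. *$x\ge1/4$ on $[0,1]$.*
2. *Between $q_0$ and $q_0+\xi\delta/2$, the ratio $Z'/Z$ has constant sign and $|Z'/Z|\gtrsim\Delta/\delta$.*
3. *$\|f'/f\|_{J_\xi}+\|f/x\|_{J_\xi}\lesssim\Delta/\delta$.*

*Proof of Theorem 4.1.* Define

$$(\lambda,\omega)=(f,\ Z)\quad\text{(all-pay)},\qquad (\lambda,\omega)=\Big(\frac fx,\ xZ+\int_q^1h\Big)\quad\text{(first-price)}.$$

Then $\omega'=Z'$ and $\omega'=xZ'$, respectively.

Let $u:[0,1]\to(0,1/3]$ be continuous and strictly increasing, and put $b(q)=\int_0^qu\lambda$. By (2), $b$ is the equilibrium bid function for $v=u$ in the all-pay format, and for $v=u+b$ in the first-price format. In the latter case $b\le\frac13\log4$ by property 1. So in both cases $v$ is strictly increasing and at most $1$, and it defines a valid value distribution. Substituting $v$ in $\int hv$ gives $P_k=\int\omega\,db$.

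*The shift.* Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. For a small absolute constant $c>0$, let

$$t=c\min\{1/\Delta,\ 1/\sqrt{N\delta}\},\qquad \phi_\tau(q)=q+\xi\tau\delta\,\chi\big((q-q_0)/\delta\big),\qquad \phi=\phi_t.$$

For $0\le\tau\le t$, the map $\phi_\tau$ is an increasing diffeomorphism of $[0,1]$ that sends $J_\xi$ into itself. Define

$$\Theta=\log\frac{\phi'\cdot(\lambda\circ\phi)}{\lambda}=\log\phi'+\xi\delta\,\chi\Big(\frac{q-q_0}\delta\Big)\int_0^t(\log\lambda)'\circ\phi_\tau\;d\tau.$$

The function $(\log\lambda)'$ is $f'/f$ or $f'/f-f/x$. So property 3 gives $\|\Theta\|_{J_\xi}\lesssim t\Delta$. Also $\Theta$ vanishes to the right of $J_\xi$.

Let $V(q)$ be the total variation of $\Theta$ on $[q,1]$. For small $c$ we have $V\le1$ on $J_\xi$. Both $V$ and $V+\Theta$ are continuous, nonincreasing, and zero at $q=1$.

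*The two instances.* Let $\rho:[0,1]\to(0,1]$ be continuous and strictly increasing; we choose it below. Define $u_0$ and $u_1$ by

$$u_0=\tfrac13\rho\,e^{-V},\qquad u_1\circ\phi=\tfrac13\rho\,e^{-V-\Theta}.$$

Both are continuous and strictly increasing, with values in $(0,1/3]$. By the definition of $\Theta$, their bid functions satisfy $b_1\circ\phi=b_0$. The two revenues therefore differ by

$$P_k^{(1)}-P_k^{(0)}=\int(\omega\circ\phi-\omega)\,db_0=\int\Gamma\rho,\qquad \Gamma=\tfrac13(\omega\circ\phi-\omega)\,\lambda\,e^{-V}.$$

*The revenues are far apart.* Let $Q$ be the interval between $q_0$ and $q_0+\xi\delta/4$. On $Q$ we have $\phi(q)=q+\xi t\delta$. By properties 1 and 2, and since $t\Delta\le1$, the function $\Gamma$ has constant sign on $Q$ and satisfies

$$|\Gamma|\gtrsim t\Delta\,Z\lambda\ge t\Delta\,h\gtrsim t\Delta\,\tfrac kn\,x_k'.$$

A log-concave density on the line has mass at least $1/e$ on each side of its mean. Its value at the mean is at least $1/8$ divided by its standard deviation [Lovász and Vempala 2007, Lemmas 5.4 and 5.5]. Its hazard rate is nondecreasing in either direction. The density $x_k'$ is log-concave, with mean $q_0$ and variance $q_0(1-q_0)/(n+1)\le\delta^2$. Hence $\int_Qx_k'\ge e^{-1}(1-e^{-1/32})$, and $|\int_Q\Gamma|\gtrsim t\Delta\,k/n$.

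Almost everywhere, the indicator of $Q$ is the difference of two indicators of the form $\mathbf 1_{[a,1]}$, and each of these is a limit of admissible functions $\rho$. Since $\Gamma$ is bounded, some admissible $\rho$ gives

$$|P_k^{(1)}-P_k^{(0)}|\ge\tfrac13\Big|\int_Q\Gamma\Big|\gtrsim t\Delta\,k/n.$$

*The samples are close.* In both instances a bid is $b_0$ applied to a random point of $[0,1]$. That point has density $1$ in the first instance and $\phi'$ in the second. The $\chi^2$-divergence between these densities is $\int(\phi'-1)^2\lesssim t^2\delta\le c^2/N$.

For small $c$, the divergence between the $N$-fold products is at most $1$, so the two samples are within total variation distance $1/2$. Every estimator then has mean absolute error at least $|P_k^{(1)}-P_k^{(0)}|/4$ on one of the instances. Substituting the value of $t$ proves the theorem. ∎

## 5. Applications to A/B testing

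Appendix B proves Theorem 3.3 for first-price auctions. Corollaries 3.8 and 3.9, and the results below, therefore hold in both formats.

### 5.1 The revenue of a novel mechanism

*Proof of Theorem 1.1.* The mixture satisfies $x_{\mathrm C}'\ge\epsilon x_{\mathrm B}'$, so Corollaries 3.8 and 3.9 give the upper bounds. Theorem 4.1 gives the lower bound for each $k$. Its case $k=n-1$, where $\kappa=1$ and $k/n\ge1/2$, gives the lower bound for arbitrary B. ∎

For a sufficiently small target error $a$, it follows that $\Theta(n\Lambda_\epsilon^2/a^2)$ bids are necessary and sufficient in the worst case. Without experimentation this number is $\Theta(n^3/a^2)$. Running B on a constant fraction of the traffic reduces it to $\Theta(n/a^2)$.

### 5.2 Universal B tests

Chawla et al. [2016] call B a universal test if mixing it into any incumbent allows every position auction's revenue to be estimated with error logarithmic in $1/\epsilon$. Their test, built from the $1$-unit and $(n-1)$-unit auctions, has error $O(n(n+\log(1/\epsilon))/\sqrt N)$. Corollary 3.9 gives a smaller bound with no test at all. Mixing in the uniform-stair auction, whose allocation rule is $x_{\mathrm B}(q)=q$, does better still.

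**Corollary 5.1.** *If the uniform-stair auction is run with probability $\epsilon$, then the per-agent revenue of each position auction can be estimated from the same $N$ bids with mean absolute error $O(\Lambda_{\epsilon/n}\sqrt{n/N})$.*

*Proof.* We have $f\ge\epsilon$, $g\le n$ and $M\le1$. Apply Theorem 3.3 with $\kappa=1$ and $L=L_{\epsilon/n}$. ∎

### 5.3 Choosing the best auction

**Corollary 5.2.** *Suppose that each of $R$ position auctions is run with probability $\epsilon/R$. Suppose that the best one exceeds all others in per-agent revenue by at least a known $a\in(0,1]$. Then it can be identified with failure probability at most*

$$R\exp\big(-\lfloor N/N_0\rfloor/8\big),\qquad\text{where }N_0=O\big(n\Lambda_{\epsilon/R}^2/a^2\big).$$

*Proof.* We use the standard median-of-blocks device. By Corollary 3.9 and Markov's inequality, a block of $N_0$ bids estimates a given revenue with error less than $a/2$ with probability at least $3/4$. By Hoeffding's inequality, the median over $\lfloor N/N_0\rfloor$ blocks fails to do so with probability at most $\exp(-\lfloor N/N_0\rfloor/8)$. Select the auction with the largest median and take a union bound. ∎

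The corresponding bound of Chawla et al. [2016] has $n^3\log(Rn/\epsilon)$ in place of $n\Lambda_{\epsilon/R}^2$, although their procedure does not need to know $a$.

## References

- Andreyanov, P. and Franguridi, G. 2021. Nonparametric inference on counterfactuals in first-price auctions. arXiv:2106.13856.
- Bennett, G. 1962. Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* 57.
- Bobkov, S. and Houdré, C. 1997. Isoperimetric constants for product probability measures. *Ann. Probab.* 25.
- Chawla, S. and Hartline, J. 2013. Auctions with unique equilibria. *ACM EC*.
- Chawla, S., Hartline, J., and Nekipelov, D. 2014. Mechanism design for data science. *ACM EC*. arXiv:1404.5971.
- Chawla, S., Hartline, J., and Nekipelov, D. 2016. A/B testing of auctions. *ACM EC*. arXiv:1606.00908.
- Chawla, S., Hartline, J., Nekipelov, D., and Shah, A. 2017 (first version). Mechanism redesign. arXiv:1708.04699.
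- Cherapanamjeri, Y., Daskalakis, C., Ilyas, A., and Zampetakis, M. 2022. Estimation of standard auction models. arXiv:2205.02060.
- Edelman, B., Ostrovsky, M., and Schwarz, M. 2007. Internet advertising and the generalized second-price auction. *Amer. Econ. Rev.* 97.
- Guerre, E., Perrigne, I., and Vuong, Q. 2000. Optimal nonparametric estimation of first-price auctions. *Econometrica* 68.
- Hartline, J. and Taggart, S. 2019. Sample complexity for non-truthful mechanisms. *ACM EC*. arXiv:1608.01875.
- Hoeffding, W. 1948. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19.
- Jiang, W. and Zhang, C.-H. 2009. General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* 37.
- Ley, C., Reinert, G., and Swan, Y. 2017. Distances between nested densities and a measure of the impact of the prior in Bayesian statistics. *Ann. Appl. Probab.* 27.
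- Lovász, L. and Vempala, S. 2007. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30.
- Myerson, R. 1981. Optimal auction design. *Math. Oper. Res.* 6.
- Varian, H. 2007. Position auctions. *Int. J. Ind. Organ.* 25.

## Appendix A. Estimating social welfare

The per-agent welfare of an auction with allocation rule $y$ is $\int yv$.

**Corollary A.1.** *The per-agent welfare of any position auction can be estimated with mean absolute error $O(n/\sqrt N)$ from the bids of any nonconstant position auction. If the uniform-stair auction is run with probability $\epsilon$, the error is also $O(\Lambda_\epsilon\sqrt{n/N})$.*

*Proof.* Assume $y\ne0$ and take $h=y=\frac1n\sum_jw_{n-j}\beta_j$, where $w$ are the weights of the target auction. Then $M\le1$ and $g_j\le1/(nM)$. Choose $\kappa$ so that the first hypothesis of Theorem 3.3 holds with equality. Then $\kappa^{-3/4}\lesssim n^{-3/4}/M$, so $M\sqrt{n/\kappa}\lesssim M^{1/3}\le1$. Taking $L=\infty$ proves the first claim.

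For the second claim, $g/f\le1/(\epsilon M)$, and the proof of Corollary 3.9 applies. ∎

## Appendix B. An estimator and error bounds for first-price auctions

Put $u=v-b$. By (2), $0\le u\le1$ and $b'=uf/x$ almost everywhere. We estimate the two terms of $P=\int hb+\int hu$ separately. If $N<4n$ we output zero, which meets the bound below by (4). So assume $N\ge4n$.

For a set of $n$ sampled bids, form $M\sum_jg_jb_{(j+1)}$, where $b_{(j+1)}$ is the $(j+1)$th smallest bid in the set. Let $\hat P'$ be the average of this quantity over all sets of $n$ sampled bids.

Next, let $N_1=\lfloor N/2\rfloor$. In this appendix $W_i$ and $\tilde g$ are computed for sample size $N_1$, and $w$ denotes the weights of the auction that is run. Toss $N$ coins of bias $q$. Let $I_1$, $I_2$ and $S$ count the heads among the first $N_1$ coins, the remaining coins, and the last $d$ coins, respectively. Put $I=I_1+I_2$ and

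$$\Omega_i=\mathbf E[W_{I_1}w_{n-S}\mid I=i],\qquad \hat P''=\sum_{i=1}^{N-1}\Omega_i\,(\hat b_{i+1}-\hat b_i).$$

The numbers $\Omega_i$ do not depend on $q$, because given $I$ the positions of the heads are uniformly random. This is a Rao–Blackwell averaging, and the estimator is deterministic.

**Theorem B.1.** *For first-price bids, $\hat P=\hat P'+\hat P''$ satisfies the bound of Theorem 3.3 under the same hypotheses.*

*Proof.* The statistic $\hat P'$ is a U-statistic of order $n$ with mean $\int hb$ and kernel in $[0,M]$. Its variance is at most $n/N$ times the variance of its kernel [Hoeffding 1948]. So its mean absolute error is at most $M\sqrt{n/N}$.

As in Lemma 3.2,

$$\mathbf E\Big|\hat P''-\int hu\Big|\le\int\mathbf E\big|\Omega_If/x-h\big|+2Mn/N.$$

Let $\hat x=\mathbf E[w_{n-S}\mid I_2]$. Then $\mathbf E\hat x=x$ and $\Omega_I=\mathbf E[W_{I_1}\hat x\mid I]$. Jensen's inequality, the independence of $I_1$ and $I_2$, and (5) give

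$$\int\mathbf E\big|\Omega_If/x-h\big|\le M\,T_{N_1}+M\int\tilde g\;\mathbf E|\hat x/x-1|.\tag{8}$$

The right side is at most $4M$, and its first term is bounded by (7).

For the second term, let $S^*$ have probabilities $w_{n-j}\,p_{j,d}/x$ and be independent of $S'=I_2-S$. Then $\mathbf E|\hat x/x-1|$ is the $\ell_1$ distance between the laws of $S^*+S'$ and $S+S'$.

Since $w_{n-j}$ is nondecreasing in $j$, we can couple $S^*$ and $S$, independently of $S'$, so that $S^*\ge S$. By (6), $\mathbf E[S^*-S]=\sigma^2x'/x$.

The variable $S'$ is binomial with at least $N/4$ trials. By unimodality, a unit shift moves its law in $\ell_1$ by twice its largest probability. This is $O(1/(\sigma\sqrt N))$ by (3). Therefore

$$\mathbf E|\hat x/x-1|\lesssim\frac{\sigma}{\sqrt N}\cdot\frac{x'}x.$$

By Lemmas 3.5 and 3.7, Lemma 3.6 applies with $(r,\varphi,\psi)=(\tilde g,f,x)$. It bounds the second term of (8) by $O(M\Delta(\kappa,L)\sqrt{n/(\kappa N)})$. The terms $M\sqrt{n/N}$ and $2Mn/N$ are absorbed using (4) and $N\ge4n$. ∎

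## Appendix C. Deferred proofs

*Proof of Lemma 3.4.* The distribution function of $\pi_i$ is $G(q)=\Pr[S>i]$, where $S\sim\mathrm{Bin}(N+1,q)$. By (3),

$$\sigma^2\pi_i=\mathrm{Cov}(S,\mathbf 1\{S>i\})=G(1-G)\,D,\qquad D=\mathbf E[S\mid S>i]-\mathbf E[S\mid S\le i].$$

We claim that $D\ge\frac14\sqrt{\mathrm{Var}\,S}$. Since $D\ge1$, we may assume $\mathrm{Var}\,S\ge1$.

If $i\ge\lfloor\mathbf ES\rfloor$, then $\mathbf E[S\mid S>i]\ge\mathbf E[S\mid S>\mathbf ES]\ge\mathbf ES+\frac12\mathbf E|S-\mathbf ES|$. Otherwise, in the same way, $\mathbf E[S\mid S\le i]\le\mathbf ES-\frac12\mathbf E|S-\mathbf ES|$. The two conditional means lie on opposite sides of $\mathbf ES$, so $D\ge\frac12\mathbf E|S-\mathbf ES|$.

The fourth central moment of $S$ is at most $3(\mathrm{Var}\,S)^2+\mathrm{Var}\,S\le4(\mathrm{Var}\,S)^2$. Hölder's inequality then gives $\mathbf E|S-\mathbf ES|\ge\frac12\sqrt{\mathrm{Var}\,S}$, which proves the claim.

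It follows that $G(1-G)\le4\sigma\pi_i/\sqrt N$. For independent $X,X'$ with density $\pi_i$,

$$\mathbf E|\psi(X)-\mathbf E\psi(X)|\le\mathbf E|\psi(X)-\psi(X')|\le2\int|\psi'|\,G(1-G)\le\frac8{\sqrt N}\int\sigma|\psi'|\,\pi_i.$$

Dividing by $\mathbf E\psi(X)$ proves the lemma. ∎

*Proof of Lemma 3.5.* Let $Y_j(q)=d\cdot\mathrm{kl}(j/d,q)$, so that $\beta_j=\beta_j(j/d)\,e^{-Y_j}$. The function $Y_j$ is convex and vanishes at $j/d$. Thus $Y_j(q)/2\ge Y_j((q+j/d)/2)$, and a change of variable gives $\int e^{-Y_j/2}\le2\int e^{-Y_j}$. Equivalently, $\int\beta_je^{Y_j/2}\le2$.

Since $\mathrm{kl}$ is convex in its first argument, Jensen's inequality gives $\psi\,e^{Y_\psi/2}\le\sum_ja_j\beta_je^{Y_j/2}$. This proves the first claim.

For the second, fix $q$ and put $p=\mu_x(q)/d$. The ratio $x(p)/x(q)$ is the mean of $(p/q)^j\big((1-p)/(1-q)\big)^{d-j}$ under the probabilities that define $\mu_x(q)$. By Jensen's inequality, it is at least $e^{Y_x(q)}$. Hence $e^{Y_x}\le1/x$, and

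$$\int fe^{Y_x/2}\le\int x'/\sqrt x\le2.\qquad∎$$

*Proof of Lemma 3.6.* Write $Y=Y_\psi$, $\tau=|\mu_\psi-dq|$ and $s=d\sigma^2$. By (6), we must bound $\int r\tau/\sigma$. If $L=\infty$, the bound follows from $\tau\le n$, condition (b) and Hölder's inequality. Assume $L<\infty$.

Wherever $Y>4\log_+(r/\varphi)$, we have $r\le\varphi e^{Y/4}$ and hence $rY^3\lesssim\varphi e^{Y/2}$. Elsewhere we use (a). Together these give

$$\int rY^3\lesssim L^3.\tag{9}$$

The function $z\mapsto d\cdot\mathrm{kl}(q\pm z/d,q)$ vanishes at $0$ along with its derivative. With $p=q\pm z/d$, its second derivative is $1/(d\,p(1-p))\ge1/(s+z)$. Its first derivative is therefore at least the concave function $\log(1+z/s)$. Integrating gives

$$\tau\log(1+\tau/s)\le2Y.\tag{10}$$

Let $\Delta_0=L/\log(1+\sqrt{L/\kappa})$. Since $\Delta_0\ge\sqrt{\kappa L}$, we have $\Delta_0\log(1+\Delta_0/\kappa)\ge L$. Put

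$$a_1=\max\{1,\sqrt{s/\kappa}\},\qquad a_2=\max\{1,2Y/L\},\qquad \tau^*=a_1a_2\Delta_0.$$

Using $s\le a_1^2\kappa$ and $a_1\log(1+z/a_1)\ge\log(1+z)$, we get

$$\tau^*\log\Big(1+\frac{\tau^*}s\Big)\ge a_1a_2\Delta_0\log\Big(1+\frac{\Delta_0}{a_1\kappa}\Big)\ge a_2L\ge2Y.$$

So $\tau\le\tau^*$ by (10). Since also $\tau\le n$, we have $\tau\le a_1a_2\Delta(\kappa,L)$. Thus

$$\tau/\sigma\le\Delta(\kappa,L)\cdot\max\{1/\sigma,\sqrt{n/\kappa}\}\cdot\max\{1,2Y/L\}.$$

Integrate against $r$ and apply Hölder's inequality with exponents $3/2$ and $3$, using (b) and (9). ∎

*Proof of Lemma 3.7.* The function $\Psi(t)=t\log_+^3t$ is convex. We have $\tilde g/f=\sum_ip_{i,N}\,\bar g_i/\bar f_i$ and $\bar g_i/\bar f_i=\int(g/f)\,\pi_i^f$. Two applications of Jensen's inequality give

$$\int f\,\Psi(\tilde g/f)\le\sum_i\bar f_i\,\Psi(\bar g_i/\bar f_i)\le\int f\,\Psi(g/f)\le L^3.$$

This is (a).

For (b), note that $\sigma^{-3/2}\le q^{-3/4}+(1-q)^{-3/4}$. If $X\sim\mathrm{Beta}(a,a')$ with $a,a'\ge1$, then

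$$\mathbf EX^{-3/4}=\frac{\Gamma(a-\frac34)\,\Gamma(a+a')}{\Gamma(a)\,\Gamma(a+a'-\frac34)}\lesssim\Big(\frac{a+a'}a\Big)^{3/4}.$$

Since $\beta_j$ is the $\mathrm{Beta}(j+1,n-j)$ density, the hypothesis on $\kappa$ gives

$$\int g\,\big(q^{-3/4}+(1-q)^{-3/4}\big)\lesssim(n/\kappa)^{3/4}.$$

This proves (b) for $g$.

The density $\pi_i^f$ is a mixture of the $\mathrm{Beta}(i+j+1,\,N+n-i-j)$ densities with $0\le j\le d$. Since $N\ge n$,

$$\int\tilde g\,q^{-3/4}\lesssim\sum_i\bar g_i\Big(\frac{N+1}{i+1}\Big)^{3/4}\le\int g\,q^{-3/4}.$$

The last step uses Jensen's inequality and $\sum_ip_{i,N}\frac{N+1}{i+1}\le1/q$. The term $(1-q)^{-3/4}$ is symmetric. ∎

*Proof of Lemma 4.2.* Put $m=n-2$ and $j_0=n-1-k$. Then $|j_0-mq_0|\le1$. On $J_{-1}$ we have $\delta/4\le\sigma^2\le3\delta/2$, so $\|\sigma^2\|\lesssim\delta$ and $\|\sigma^{-2}\|\lesssim1/\delta$. All norms below are on $J_\xi$ unless indicated.

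We will choose $\xi$ and numbers $a_l\ge0$ with $\sum_la_l\le1$. Auction A serves everyone with probability $1/2$, runs the $(k-\xi l)$-unit auction with probability $a_l/2$, and otherwise serves no one. Then property 1 holds, and

$$f=\epsilon x_k'+\frac{1-\epsilon}2\sum_la_l\,x'_{k-\xi l}.$$

By (1) and (3), each $x_i'$ is unimodal and is $O(n/\sqrt\kappa)$ on $J_{-1}$. The function $1/x$ is monotone and at most $4$. Therefore $\|f/x\|\lesssim n/\sqrt\kappa\le\Delta/\delta$, by (4).

Let $\theta(q)$ be the fraction of $f(q)$ contributed by A. Let $\bar l(q)$ be the mean of $l$ under weights proportional to $a_l\,x'_{k-\xi l}(q)$. By (1) and (3),

$$\sigma^2f'/f=j_0-mq+\xi\theta\bar l,\qquad \sigma^2Z'/Z=-q-\xi\theta\bar l.\tag{11}$$

It suffices to show that the first expression has norm $O(\Delta)$, and that the second has constant sign and size $\Omega(\Delta)$ when $\xi(q-q_0)\ge0$.

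*A lower bound on $\theta$.* Put $k_{+1}=k$ and $k_{-1}=n-k$. If $\xi(q-q_0)\ge0$ and $1\le l\le k_\xi/2$, then (1) gives

$$\frac{x'_{k-\xi l}(q)}{x_k'(q)}\ge\prod_{i=1}^l\frac{1-i/k_\xi}{1+(i-1)/(n-k_\xi)}\ge(1+l/\kappa)^{-3l}.\tag{12}$$

The last step uses $1-z\ge(1+z)^{-2}$ for $0\le z\le1/2$. Call such an $l$ *good* if $l=1$ or $l\le\Delta/6$.

Suppose $\epsilon>0$ and put $\alpha=\sqrt{L_\epsilon/\kappa}$. Then $\Delta/\kappa\le\alpha^2/\log(1+\alpha)\le\alpha(1+\alpha)$. So $1+\Delta/\kappa\le(1+\alpha)^2$, and hence $\Delta\log(1+\Delta/\kappa)\le2L_\epsilon$. For $l\le\Delta/6$, the ratio in (12) is therefore at least $e^{-L_\epsilon}=\epsilon/e$. For $l=1$, the product is at least $1/2\ge\epsilon/e$.

Consequently, if the good indices have total weight $\sum a_l\ge1/2$, then

$$\frac{1-\theta}{\theta}\le8e\quad\text{and}\quad\theta\ge\frac1{23}\qquad\text{whenever }\xi(q-q_0)\ge0.\tag{13}$$

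This also holds for $\epsilon=0$, where $\theta=1$.

*Case 1: $\kappa\le12\Delta$.* We set $a_s=1$ for a single index $s\le\Delta$. Then $\bar l=s$ and $\theta$ is monotone, so (11) gives $\|\sigma^2f'/f\|\lesssim\kappa+s\lesssim\Delta$. We choose $\xi$ and $s$ as follows.

- If $k>n/2$, take $\xi=1$ and $s=\max\{1,\lfloor\Delta/6\rfloor\}$. This index is good, so $\sigma^2Z'/Z\le-s/23$ for $q\ge q_0$.
- If $k\le n/2$ and $\Delta\ge300$, take $\xi=-1$ and $s=\lfloor\Delta/6\rfloor\ge50$. This index is good, so $\sigma^2Z'/Z\ge s/23-1\ge s/46$ for $q\le q_0$.
- If $k\le n/2$ and $\Delta<300$, take $\xi=1$ and $s=0$. Then $\sigma^2Z'/Z=-q\le-1/2$ for $q\ge q_0$.

Property 2 holds in each case.

*Case 2: $\kappa>12\Delta$.* By (4), $\kappa\le\Delta^2$, so $\Delta>12$. Take $\xi=1$, $s=\lfloor\Delta/12\rfloor$, $\gamma=e^{-1/s}$, and

$$a_l=(1-\gamma)\gamma^{l-s}\qquad(s\le l\le k-1).$$

The indices $s\le l<2s$ are good and have total weight $1-1/e$. Since $\bar l\ge s\ge\Delta/24$, property 2 follows from (11) and (13).

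Let $\bar q=\gamma q/(1-q+\gamma q)$ and $S\sim\mathrm{Bin}(m,\bar q)$. Then $j_0+\bar l=\mathbf E[S\mid S\ge j_0+s]$. With $\ell=j_0+\bar l-m\bar q$, equation (11) becomes

$$\sigma^2f'/f=\ell-m(q-\bar q)-(1-\theta)\bar l.$$

We bound the norms of the three terms.

First, $m(q-\bar q)=m(1-\gamma)\sigma^2/(1-q+\gamma q)$. The denominator is monotone and lies in $[1/e,1]$. So this term has norm $O(\kappa/s)=O(\Delta)$.

Second, $\ell$ is the derivative of $\log\Pr[S\ge j_0+s]$ with respect to $z=\log(\bar q/(1-\bar q))$. As a function of $z$, this probability is a distribution function whose density is proportional to $e^{(j_0+s)z}(1+e^z)^{-m-1}$. The density is log-concave, so the distribution function is too. Hence $\ell$ is nonnegative and nonincreasing.

At $q_0$, the numbers $x'_{k-l}(q_0)$ are nonincreasing in $l\ge0$, by (1). Comparison with the geometric distribution gives $\bar l(q_0)\le s+\gamma/(1-\gamma)\le2s$. Therefore

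$$\|\ell\|\le2\ell(q_0)\le2\big(1+2s+m(q_0-\bar q(q_0))\big)\lesssim\Delta.$$

Third, $\bar l$ is nondecreasing, because its weights are proportional to fixed numbers times $(q/(1-q))^l$. On $J_{+1}$ it satisfies

$$\bar l=\ell+m\bar q-j_0\le\ell(q_0)+1+n(q-q_0).$$

The ratio $\theta/(1-\theta)$ is a positive combination of the powers $(q/(1-q))^l$ with $l\ge s$. So $1-\theta$ is nonincreasing. By (13) and $\sigma^2\le3\delta/2$,

$$1-\theta\le8e\,\exp\big(-2s(q-q_0)/(3\delta)\big)\qquad\text{on }J_{+1}.$$

Cut $J_{+1}$ at the points $q_0+i\delta/s$. On the $i$th piece, $i\ge0$, both factors of $(1-\theta)\bar l$ are monotone. The norm of their product on that piece is therefore $O\big(e^{-2i/3}(\Delta+(i+1)\kappa/s)\big)$. Summing over $i$ gives $\|(1-\theta)\bar l\|\lesssim\Delta$. This proves property 3. ∎
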